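\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
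\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Chern Classes of Stable Ulrich Bundles on Enriques Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the numerical Chern classes of the stable Ulrich bundles on every complex Enriques surface, nodal or not, for every very ample polarization and in every rank. As an application, we prove that the classes of Ulrich bundles on the Fano model of an unnodal Enriques surface form a semigroup which is not finitely generated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vector bundle $E$ on a smooth surface with a very ample divisor $H$ is called \emph{Ulrich} if $E(-H)$ and $E(-2H)$ have no cohomology. Since the work of Eisenbud and Schreyer \cite{ES03}, much effort has gone into constructing such bundles. Once they are known to exist, one would like to know which Chern classes they can have. Every Ulrich bundle is an iterated extension of stable Ulrich bundles \cite[Theorem 2.9]{CH12}, so the problem is to decide which moduli spaces of stable Ulrich bundles are non-empty. Questions of this kind have been studied on cubic and other del Pezzo surfaces \cite{CH12,CKM13}, and on K3 surfaces of Picard rank one \cite{CNY21}.

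\medskip
On Enriques surfaces the subject begins with Borisov and Nuer \cite{BN18}. They proved that an unnodal Enriques surface carries stable Ulrich bundles of every rank for the Fano polarization, and they conjectured that it carries Ulrich line bundles for every polarization. After work of Aprodu and Kim \cite{AK17,AK19}, this conjecture was recently proved by Wang and Yi \cite{WY26}. On an arbitrary polarized Enriques surface, Beauville \cite{Bea16} and Casnati \cite{Cas16} constructed Ulrich bundles of rank two with $c_1\equiv 3H$, and Casnati deduced that the surface is Ulrich wild. These results produce particular classes. In this paper we find all of them, with no hypothesis on the surface, the polarization or the rank.

\medskip
Our method is wall-crossing for Bridgeland stability conditions, which Coskun, Nuer and Yoshioka \cite{CNY21} used to compute the cohomology of general sheaves on K3 surfaces. In Section \ref{sec:stable} we collect what we need about stable objects on Enriques surfaces. This rests on the work of Bayer and Macr\`i \cite{BM14} and of Nuer and Yoshioka \cite{NY20}.

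\medskip
In Section \ref{sec:ulrich} we compare the Ulrich condition with stability along one segment of stability conditions. The segment does not depend on the Chern classes of the bundle.

\medskip
In Section \ref{sec:main} we prove the main result, Theorem \ref{main}. It is a necessary and sufficient criterion, consisting of finitely many numerical tests, for a Mukai vector to be that of a stable Ulrich bundle. The candidates $v$ form a lattice of signature $(1,9)$. For $v^2>\frac14H^2+1$ the criterion says that $v$ lies in one closed chamber of an explicit hyperplane arrangement (Corollary \ref{chamber}). Together with \cite{WY26}, it extends the theorem of Borisov and Nuer to all polarizations (Corollary \ref{ranks}). The two possible determinants of each class are also treated separately, except in two cases described in Remark \ref{rem:det}.

\medskip
In Section \ref{sec:fano} we return to the Fano polarization. We exhibit empty moduli spaces of positive expected dimension in every rank $r\geq3$, and we prove that the semigroup of Ulrich classes is not finitely generated. Primitive isotropic classes need a separate argument, which is given in an appendix (Section \ref{app}).

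\section{Stable objects on Enriques surfaces}\label{sec:stable}

Let $Y$ be a complex Enriques surface, with canonical class $K$ and K3 cover $\pi:X\to Y$. We record the Mukai vector, or \emph{class}, of an object of $D^b(Y)$ as the triple $(\rk,c_1,\chi)$ in $\Lambda=\Z\oplus\Num(Y)\oplus\Z$. The Mukai pairing $\pr xy=-\chi(x,y)$ is
$$\pr{(r,D,\chi)}{(r',D',\chi')}=D.D'+rr'-r\chi'-r'\chi .$$
It is unimodular of signature $(2,10)$. If $p=(0,0,1)$, then $x^2\equiv\pr px\equiv\rk x \pmod 2$ for all $x$. A \emph{nodal cycle} is an effective divisor $D$ with $D^2=-2$ and $|D+K|=\varnothing$. There are none if $Y$ is unnodal.

\begin{Def}
A class $w$ is \emph{exceptional} if $w^2=-1$. It is \emph{spherical} if $w^2=-2$ and $c_1(w)$ is congruent to a nodal cycle modulo $2\Num(Y)$. A \emph{root} is an exceptional or spherical class. A \emph{point class} is a primitive isotropic class congruent to $p$ modulo $2\Lambda$. A non-zero class $x$ is \emph{admissible} if $x^2\geq0$ or $x$ is a multiple of a root.
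\end{Def}

All stability conditions $\sigma$ will lie in the distinguished component $\Stab^\dagger(Y)$. We call $\sigma$ \emph{generic} if classes with $\R$-proportional central charges are proportional. Let $\MM_\sigma(x)\supset\MM^s_\sigma(x)$ be the stacks of semistable and stable objects of class $x$ and fixed phase. The following theorem is due to Nuer and Yoshioka. See \cite[Sections 3 and 4]{NY20}, as well as \cite{Yos17,Yos18} for the case of sheaves and \cite{Yos16} for the passage to complexes. In these papers the point classes are the primitive isotropic classes with $\ell=2$.

\begin{Thm}\label{known}
Let $\sigma$ be generic, and let $u$ stand for a primitive isotropic class which is not a point class.
\begin{enumerate}
\item[(a)] Let $L\in\Pic(Y)$ have numerical class $c_1(x)$. A stable object of class $x$ and determinant $L$ exists exactly in the following cases: $x^2>0$; $x$ is exceptional; $x=u$; or
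\begin{equation}\label{det}
L\equiv D+\tfrac12\rk(x)K \pmod{2\Pic(Y)},
\end{equation}
where either $x$ is spherical and $D$ is a nodal cycle, or $D=0$ and $x$ is a point class or $2u$.
\item[(b)] If $x^2>0$ or $x=u$, then $\MM_\sigma(x)$ has pure dimension $x^2$. The stack $\MM^s_\sigma(2u)$ has pure dimension $1$. Moreover $\dim\MM_\sigma(nu)\leq\lfloor n/2\rfloor$, and $\dim\MM_\sigma(nx)\leq n$ for a point class $x$.
\item[(c)] Let $\sigma$ be close to a point $\sigma_0$ of a wall. The $\sigma_0$-semistable objects whose Harder--Narasimhan factors for $\sigma$ have classes $v_1,\dots,v_k$ form a stack which maps to $\prod\MM_\sigma(v_i)$ with fibres of dimension $\sum_{i<j}\pr{v_i}{v_j}$.
\end{enumerate}
\end{Thm}

By Serre duality, stable objects $A,B$ of the same phase satisfy
\begin{equation}\label{serre}
\pr{v(A)}{v(B)}=\ext^1(A,B)\geq0\quad\text{unless } B\cong A \text{ or } B\cong A(K).
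\end{equation}
Hence a stable object $W$ whose class is a root is rigid and unique up to $W\mapsto W(K)$, and $W\cong W(K)$ in the spherical case. In view of (a), nodal cycles which agree modulo $2\Num(Y)$ therefore agree modulo $2\Pic(Y)$. For a spherical class or a point class $x$, we write $\det(x)$ for the unique $L$ in \eqref{det}.

\medskip
Now let $\sigma$ be arbitrary, with central charge $Z$. Stability is an open condition on $\sigma$, so the class of a stable object is listed in (a). Semistability is a closed condition, so every admissible $x$ is the class of a semistable object, and $Z(x)\neq0$. Fix an admissible class $v$ and put
$$m(x)=Z(x)/Z(v).$$
We say that $x$ is \emph{aligned} at $\sigma$ if $m(x)\in\R$, and \emph{effective} at $\sigma$ if it is admissible and $m(x)\in\R_{>0}$. The kernel of $Z$ is negative definite. So the aligned vectors of $\Lambda_\R$ form a space of signature $(1,10)$, in which those with $x^2\geq0$ and $m(x)>0$ form one half of the light cone.

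\begin{Lem}\label{necessary}
Let $E$ be a $\sigma$-stable object of class $v$, and let $x$ be effective at $\sigma$.
\begin{enumerate}
\item[(a)] If $v^2\geq0$ or $m(x)<1$, then $\pr vx\geq0$.
\item[(b)] If $v^2>0$ and $x$ is a point class, then $\pr vx\neq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (a), apply \eqref{serre} to $E$ and the stable factors of a semistable object of class $x$. A factor of class $v$ contributes $v^2$, and there is no such factor if $m(x)<1$.

\medskip
For (b), suppose that $\pr vx=1$. Then $\rk v$ is odd, so $E\not\cong E(K)$. The object $\pi^*E$ is semistable for the induced stability condition on $X$. If $A\subset\pi^*E$ is a non-zero subobject of the same phase, then $\pi_*A$ maps onto $E$ and onto $E(K)$, hence onto their sum. Comparing central charges gives $A=\pi^*E$, so $\pi^*E$ is stable. But $\frac12\pi^*x$ is an integral isotropic class which is aligned with $\pi^*v$ and has pairing $1$ with it. By \cite[Theorem 5.7]{BM14}, such a class defines a wall on which there is no stable object of class $\pi^*v$. This is a contradiction.
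\end{proof}

For $v^2>0$, the next proposition is a form of the classification of totally semistable walls in \cite{NY20}. We include a proof, because we need the determinants and the cases $v^2\leq0$.

\begin{Prop}\label{wall}
Assume that $v$ is not a point class. Let $\sigma_0$ be a point of a wall for $v$ at which the lattice of aligned classes has rank two, and let $\sigma_\pm$ be nearby generic points on the two sides. Let $\Ss$ be an irreducible component of $\MM^s_{\sigma_+}(v)$, with determinant $L$, no member of which is $\sigma_0$-stable. Then $v=v_1+\dots+v_k$, where $k\geq2$ and the $v_i$ are effective at $\sigma_0$, and one of the following holds.
\begin{enumerate}
\item[(i)] Some $v_i$ is a positive multiple of a root $w$ with $\pr vw<0$.
\item[(ii)] $v^2>0$, and some $v_i$ is a positive multiple of a point class $x$ with $\pr vx=1$.
\item[(iii)] $v$ is primitive isotropic, $k=2$, and $v_1,v_2$ are spherical.
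\item[(iv)] $L\equiv D+\frac12\rk(v)K$ modulo $2\Pic(Y)$, where either $v^2=2$ and $D$ is a nodal cycle, or $v=2v_0$ with $v_0^2=1$ and $D=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
The members of $\Ss$ are $\sigma_-$-unstable. Let $v_1,\dots,v_k$ be the classes of the Harder--Narasimhan factors of a general member. They are effective and pairwise non-proportional. Put $q(x)=2\dim\MM_{\sigma_-}(x)-x^2$. Theorem \ref{known}(c) gives
\begin{equation}\label{count}
2\dim\Ss\leq v^2+\sum q(v_i).
\end{equation}
For a root $w$, the semistable objects of class $nw$ are direct sums of copies of $W$ and $W(K)$. So $q(nw)=-1$ if $w$ is exceptional and $n$ is odd, and $q(nw)=0$ otherwise.

\medskip
Suppose that $v$ is a root. Then $\pr v{v_i}<0$ for some $i$. The reflection of $v_i$ in $v$ is $v_i-cv$ with $c\geq1$, so $m$ is negative on it. Since this reflection preserves each half of the light cone, $v_i^2<0$, and (i) holds.

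\medskip
From now on we assume that $v^2\geq0$ and that (i) and (ii) fail. Then $\pr v{v_i}\geq0$ for all $i$.

\medskip
Suppose that $v^2=0$. Then all $\pr v{v_i}$ vanish, so each $v_i$ is a multiple of a root or equals $v/2$. Thus $q(v_i)\leq0$, and \eqref{count} shows that $v$ is primitive and all $q(v_i)=0$. The aligned lattice is $\Z v\oplus\Z w$, where $w\perp v$ is a root with $0<m(w)<1$. Its only roots with $0<m<1$ are $w$ and $v-w$. Hence these are the $v_i$, and (iii) holds.

\medskip
Suppose that $v^2>0$. Then \eqref{count} reads $\sum\big(\pr v{v_i}-q(v_i)\big)\leq0$. If $v_i^2>0$, then $\pr v{v_i}\leq v^2$ and $\pr v{v_i}^2\geq v^2v_i^2$ give $\pr v{v_i}>v_i^2=q(v_i)$, because $v_i\neq v$. The other terms are non-negative by Theorem \ref{known}(b) and the values of $q(nw)$. So all terms vanish, and each $v_i$ is a positive multiple of one of the following:
\begin{itemize}
\item a class $x$ with $\pr vx=2$, which is a point class or of the form $2u$;
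\item a class $z$ with $\pr vz=0$, which is spherical or twice an exceptional class.
\end{itemize}
The aligned lattice is hyperbolic of rank two, so at most two classes $x$ and one class $z$ occur. At least one $x$ occurs because $v^2>0$. If $z$ occurs, then $\pr vz=0$ allows us to choose this $x$ with $\pr xz>0$. The pairings of $x$ with the other classes that occur are then positive and even. As $\pr vx=2$, there is exactly one other class, it has multiplicity one, and its pairing with $x$ is $2$. Pairing $v$ with that class leaves three possibilities:
$$v=x+x',\qquad v=x+w\ \ (w\text{ spherical}),\qquad v=2x+2w\ \ (w\text{ exceptional}).$$
In the second case $v^2=2$. In the other two, parity forces $x$ and $x'$ to be point classes, and $v=2v_0$ with $v_0^2=1$.

\medskip
It remains to find $L$. Equality holds in \eqref{count}, so each factor moves in a family of maximal dimension. A factor of class $2w$ is therefore $W\oplus W(K)$. A factor of class $2u$ has determinant in $2\Pic(Y)$. Indeed, otherwise it is the direct sum of two stable objects of class $u$ with different determinants, and these sums form a stack of dimension $0$. If $x$ is a point class, a factor of class $2x$ has stable factors of class $x$. Thus every factor satisfies \eqref{det}, with $D=0$ unless it is spherical. Adding these congruences gives (iv).
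\end{proof}

\section{Ulrich bundles as stable objects}\label{sec:ulrich}

In this section we locate the stability conditions for which a stable Ulrich bundle is stable. Fix a very ample divisor $H$, and put
$$d=H^2,\qquad N=h^0(H)=\tfrac12d+1,\qquad e_i=v(\OO(iH))\quad(i=1,2).$$
For $x\in\Lambda$ let
$$a=a(x)=\chi(x(-H))=-\pr{e_1}x,\qquad b=b(x)=\chi(x(-2H))=-\pr{e_2}x.$$
The class of an Ulrich bundle lies in the lattice
$$M=\{e_1,e_2\}^\perp=\{(r,c_1,rd)\mid 2c_1.H=3rd\},$$
which has signature $(1,9)$. It contains no point class, because $\rk e_1$ is odd. It contains $s=(2,3H,2d)$, and Riemann--Roch gives
$$\pr sx=(N+1)\rk x-a-b,\qquad s^2=2(N+1)=d+4 .$$

\begin{Def}
A class $x\in\Lambda$ is \emph{critical} if $(Na-b)(Nb-a)\geq0$.
\end{Def}

Equivalently, $|b-a|\leq\lambda_0|a+b|$, where $\lambda_0=\frac{N-1}{N+1}=\frac d{d+4}$. For a critical class, $a$ and $b$ are both zero, both positive or both negative. Its orthogonal projection $x_M$ to $M_\R$ lies in the dual lattice of $M$, and
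\begin{equation}\label{proj}
\rk x_M=\frac{\pr sx}{N+1},\qquad x_M^2-x^2=\frac{a(Nb-a)+b(Na-b)}{N^2-1}\geq\frac{|a|+|b|}{N+1}.
\end{equation}

\medskip
For $\beta\in\R$ and $\alpha>0$, let $\sigma_{\beta,\alpha}$ be the standard stability condition obtained by tilting coherent sheaves at the slope of $\beta H$ \cite[Section 6]{MS17}. With $t=\sqrt{\alpha^2+1/d}$, its central charge is
$$Z(x)=-\chi(x(-\beta H))+\big(1+\tfrac12\alpha^2d\big)\rk x+it\,H.\big(c_1(x)-\beta\rk(x)H\big).$$
We use three standard facts.
\begin{itemize}
\item The line bundles $\OO(iH)$ and $\OO(iH+K)$ are stable for all $\sigma_{\beta,\alpha}$ \cite[Corollary 3.11]{BMS16}.
\item The stable objects of phase $1$ and non-zero rank are the shifts $E[1]$ of the $\mu$-stable bundles with the slope of $\beta H$ \cite[Proposition 2.2]{Huy08}.
\item The derived dual $E\mapsto E^\vee(3H+K)$ exchanges stability for $\sigma_{\beta,\alpha}$ and for $\sigma_{3-\beta,\alpha}$ \cite[Proposition 2.11]{BM14}.
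\end{itemize}
The last two are stated for K3 surfaces, and their proofs apply to $Y$ without change. Put
$$\xi=\beta-\tfrac32,\qquad \rho=\xi^2+\alpha^2+\tfrac14+\tfrac2d,\qquad\lambda=-\xi/\rho .$$
The level sets of $\lambda$ are semicircles and the line $\xi=0$. For the rest of this section, $v\in M$ has rank $r>0$.

\begin{Lem}\label{sign}
\begin{enumerate}
\item[(a)] A class $x$ is aligned at $\sigma_{\beta,\alpha}$ if and only if $b-a=\lambda(a+b)$. The aligned lattice is $M\oplus\Z e_1$ for $\lambda=\lambda_0$ and $M\oplus\Z e_2$ for $\lambda=-\lambda_0$. At these points $0<m(e_i)<1$.
\item[(b)] Each level set with $|\lambda|<\lambda_0$ contains a point at which $m(x)=\pr sx/\pr sv$ for all aligned $x$.
\item[(c)] Let $x$ be effective at a point with $|\lambda|\leq\lambda_0$. Then $x$ is critical, and $\pr sx>0$ unless $x$ is a multiple of $e_1$ or $e_2$.
\end{enumerate}
\end{Lem}

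\begin{proof}
We have $Z(s)=d(\rho-2\xi^2-2it\xi)$ and
$$Z(x)=\tfrac12\rk(x)Z(s)-\tfrac12(a+b)-(b-a)(\xi+it).$$
In particular $Z(v)=\frac r2Z(s)$. On the hyperplane $b-a=\lambda(a+b)$ this gives
\begin{equation}\label{mass}
m(x)=\frac1r\Big(\rk x-\frac{a+b}{d\rho}\Big),
\end{equation}
so this is the hyperplane of aligned vectors. We have $(a,b)=(1,N)$ for $e_1$ and $(N,1)$ for $e_2$. On the level sets $\lambda=\pm\lambda_0$ we have $|\xi|>\frac12$, so $d\rho>N+1$. This proves (a). On the semicircle $\xi^2+\alpha^2=\frac14$ we have $d\rho=N+1$ and $\lambda=-2\lambda_0\xi$, which proves (b).

\medskip
In (c), the class $x$ is critical by (a). Since $Z(x)$ never vanishes, $m(x)>0$ along the whole level set. If $|\lambda|<\lambda_0$, or if $x\in M$, then (b) gives $\pr sx>0$. Otherwise $x=y+je_i$ with $y\in M$ and $j\neq0$, and we may assume that $x$ is primitive. The level set has an endpoint at $(\xi,\alpha)=(\mp\frac12,0)$, and passing to the limit in \eqref{mass} gives $\pr sx\geq0$. If equality holds and $y\neq0$, then $y\in s^\perp$ has rank zero, so $y^2\leq-2$ and $x^2\leq-3$. This is impossible for a primitive admissible class.
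\end{proof}

Recall that a stable Ulrich bundle is $\mu$-stable \cite[Theorem 2.9]{CH12}.

\begin{Prop}\label{stable}
\begin{enumerate}
\item[(a)] A stable Ulrich bundle $E$ is $\sigma_{\beta,\alpha}$-stable whenever $|\lambda|<\lambda_0$.
\item[(b)] If $E(K)$ is also Ulrich, then $E$ is stable for $|\lambda|=\lambda_0$ as well.
\item[(c)] An object of class $v$ which is stable for $\lambda=0$ is, up to an even shift, a $\mu$-stable bundle $E$. This bundle is Ulrich if and only if $\Hom(\OO(H),E)=\Hom(E,\OO(2H+K))=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Stability of $E$ is constant along each level set of $\lambda$. Indeed, being stable and being unstable are open conditions. So is being strictly semistable, because the stable factors stay stable and aligned along the level set. The case $\lambda=0$ of (a) follows from $\mu$-stability. As $E^\vee(3H+K)$ is again a stable Ulrich bundle, it remains to treat $0<\lambda<\lambda_0$. Each of these level sets meets the line $\beta=1$, so we may take $\beta=1$.

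\medskip
Twist by $\OO(-H)$, so that the tilt is at slope zero. Put $F=E(-H)$, $\kappa=1+\frac12\alpha^2d>1$ and $\delta(A)=2H.c_1(A)/d$. Then $\delta(F)=\rk F$ and $\chi(F)=0$. We must show that
$$\kappa\,(\rk A-\delta(A))>\chi(A)$$
for each non-zero proper subobject $A$ of $F$ in the heart. Such an $A$ is a torsion-free sheaf with positive Harder--Narasimhan slopes, so $H^2(A)=0$. It fits into a sequence $0\to G\to A\to I\to0$, where $I\subset F$ and $G$ has non-positive slopes. Let $k=\rk G$. The sections of $G$ generate a trivial subsheaf and $H^0(I)=0$, so $\chi(A)\leq h^0(G)\leq k$. On the other hand, $\delta(A)\leq\delta(I)\leq\rk I=\rk A-k$. The inequality follows if $k>0$. If $k=0$, it can fail only for a subsheaf of $F$ with the same reduced Hilbert polynomial, which stability excludes. This proves (a).

\medskip
For (b), by duality we may take $\lambda=\lambda_0$. There $E$ is semistable. Let $A$ be a proper stable subobject of the same phase, of class $y+je_1$ with $y\in M$. By hypothesis $A$ is neither $\OO(H)$ nor $\OO(H+K)$, so $j\leq0$ by \eqref{serre}. In the connected region $\lambda<\lambda_0$, the class $y$ is aligned and $\operatorname{Im}m(e_1)<0$, as one checks at $\beta=1$. So the phase of $A$ is at least that of $E$ at nearby points of this region, contrary to (a).

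\medskip
The first claim of (c) is the description of stable objects of phase $1$. The groups $H^2(E(-H))$ and $H^0(E(-2H))$ vanish by $\mu$-stability. The second claim follows from $a(v)=b(v)=0$ and Serre duality.
\end{proof}

\section{Stable Ulrich bundles and their moduli}\label{sec:main}

In this section we classify the Mukai vectors of stable Ulrich bundles. For $v\in M$ of positive rank, put
$$T(v)=\{x\in\Lambda\mid x\text{ is critical and }0<\pr sx<\pr sv\}.$$
This set contains only finitely many classes with $x^2\geq-2$. Indeed, \eqref{proj} bounds $\rk x_M$ and gives $x_M^2\geq-2$, which leaves finitely many $x_M$, and then it bounds $a$ and $b$.

\medskip
For $v^2\in\{-1,0,1\}$ there will also be a condition modulo $2$.

\begin{Def}\label{obstructed}
Let $L$ be one of the two line bundles with numerical class $c_1(v)$. We say that $L$ is \emph{obstructed} in each of the following cases.
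\begin{enumerate}
\item[(O1)] $v-e_1$ is spherical or a point class, and $L=\det(v-e_1)+H$.
\item[(O2)] $v-e_2$ is spherical or a point class, and $L=\det(v-e_2)+2H+K$.
\item[(O3)] $v$ is primitive isotropic, and two elements of $\overline R_L$ differ by $p$.
\end{enumerate}
Here $R_L$ is the set of $w\in T(v)$ such that $w$ and $v-w$ are spherical and $\det(w)+\det(v-w)=L$. Its \emph{closure} $\overline R_L$ is the smallest subset of $\Lambda/2\Lambda$ which contains the image of $R_L$, and which contains $x+x'$ whenever it contains $x$ and $x'$ with $\pr x{x'}$ odd.
\end{Def}

The main result of the paper is the following.

\begin{Thm}\label{main}
Let $Y$ be a complex Enriques surface and $H$ a very ample divisor. Let $r\geq1$ and $c_1\in\Num(Y)$ satisfy $2c_1.H=3rH^2$, and put $v=(r,c_1,rH^2)$, so that $v^2=c_1^2-(2H^2-1)r^2$. There is a stable Ulrich bundle of rank $r$ and numerical first Chern class $c_1$ if and only if the following conditions hold.
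\begin{enumerate}
\item[(U1)] $v^2>0$, or $v$ is a root, or $v$ is a primitive isotropic class or twice one.
\item[(U2)] $\pr vw\geq0$ for every root $w\in T(v)$.
\item[(U3)] If $v^2>0$, then $\pr vx\neq1$ for every point class $x\in T(v)$.
\item[(U4)] At least one of the two line bundles with class $c_1$ is not obstructed.
\end{enumerate}
If they hold and $v^2>0$, the moduli space of these bundles has pure dimension $v^2+1$.
\end{Thm}

\begin{proof}
\emph{Step 1: conditions (U1)--(U3) are necessary.}
A stable Ulrich bundle is stable for some generic $\sigma$, by Proposition \ref{stable}(a) and openness. So Theorem \ref{known} gives (U1) and the dimension.

\medskip
Let $x\in T(v)$ be a root or a point class. If $x$ is aligned at a point with $|\lambda|<\lambda_0$, then Lemmas \ref{sign}(b) and \ref{necessary} give the required condition. Otherwise $x=y+je_i$, with $j\neq0$, $y\in M$ and $0<\rk y<r$. If $x$ is a root, then $y^2\geq-1$, so $y$ is admissible and $\pr vx=\pr vy\geq0$ by Lemma \ref{necessary}(a). If $x$ is a point class, $v^2>0$ and $\pr vx=1$, then $1=\pr vy^2\geq v^2y^2=v^2j^2$. This forces $y=v$, contrary to $\rk y<r$.

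\medskip
\emph{Step 2: crossing the walls along a segment.}
From now on we assume (U1)--(U3). On the line $\alpha=1/d$ there is a compact segment $\Gamma$, centred at $\xi=0$, along which $\lambda$ decreases from $\lambda_0$ to $-\lambda_0$. Let $\sigma_1,\sigma_2$ be its endpoints, in this order. Then $\sigma_i$ lies on the smooth hypersurface $\WW_i\subset\Stab^\dagger(Y)$ where $e_i$ is aligned. Let $U$ be a small open neighbourhood of $\Gamma$ in $\Stab^\dagger(Y)$. Let $U^\circ$ be the connected component of $U\setminus(\WW_1\cup\WW_2)$ containing the interior of $\Gamma$.

\medskip
By the support property, only finitely many admissible classes have $|m(x)|\leq1$ somewhere on $U$. We may assume that the walls for $v$ cut $U^\circ$ into finitely many chambers. After shrinking $U$, any one of these classes which is effective somewhere on $U$ is effective somewhere on $\Gamma$. Lemma \ref{sign}(c) then has the following consequence for a decomposition $v=v_1+\dots+v_k$ into $k\geq2$ effective classes.
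\begin{itemize}
\item[$(*)$] At a point of $U^\circ$, the $v_j$ and the primitive classes on their rays lie in $T(v)$. At a very general point of $\WW_i\cap U$, each $v_j$ lies in $\Z_{\geq0}v_0+\Z e_i$, where $v_0$ is the primitive class on the ray of $v$.
\end{itemize}

Call an object of class $v$ \emph{good} if it is stable in every chamber of $U^\circ$. A good object is stable at every point of $U^\circ$. Indeed, it is semistable throughout $U^\circ$. A Jordan--H\"older subobject with class not proportional to $v$ would destabilize it nearby. If there were several stable factors, all with classes proportional to $v$, it would be strictly semistable nearby. So, by Proposition \ref{stable}(c), we may regard a good object as a $\mu$-stable bundle.

\medskip
Call $L$ \emph{special} if it is as in Proposition \ref{wall}(iv). Suppose that $L$ is not special and that $v$ is not primitive isotropic. For generic $\sigma\in U^\circ$, let $\Ss$ be any component of $\MM^s_\sigma(v)$ with determinant $L$. Any two chambers of $U^\circ$ are joined by a path which crosses the walls at very general points. At each crossing, $(*)$, (U2) and (U3) exclude all the cases of Proposition \ref{wall}. So a dense open subset of $\Ss$ remains stable, and it is open in the next moduli stack. Hence the general member of $\Ss$ is good.

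\medskip
\emph{Step 3: the ends of the segment.}
Now let $v$ be any class satisfying (U1)--(U3). Let $\Ss$ be a component whose determinant $L$ is not special and whose general member $E$ is good. We claim that $\Hom(\OO(H),E)\neq0$ if and only if (O1) holds.

\medskip
Let $\sigma'$ be a very general point of $\WW_1$ near $\sigma_1$. At $\sigma'$ the bundle $E$ is semistable, and $\OO(H)$ and $\OO(H+K)$ are stable of the same phase. Suppose that $E$ is not $\sigma'$-stable, and apply Proposition \ref{wall} and $(*)$. In case (i), $v$ is a root and $w=v-je_1$. Here $j>0$ because $m(w)<1$, so $j=1$ and $w$ is spherical. In case (ii), we find in the same way that $v^2=1$ and $x=v-e_1$. Case (iii) cannot occur, since for isotropic $v$ the lattice $\Z v\oplus\Z e_1$ has no class of square $-2$. Thus, if $v-e_1$ is neither spherical nor a point class, then $E$ is $\sigma'$-stable and $\Hom(\OO(H),E)=0$.

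\medskip
Suppose instead that $v-e_1$ is spherical or a point class. Then $\pr v{v-e_1}=v^2=\mp1$ and $0<m(v-e_1)<1$, so $E$ is not $\sigma'$-stable by Lemma \ref{necessary}. By $(*)$, one stable factor has class $v-je_1$ with $j\geq1$, and the others have class $e_1$. From $v^2-j^2\geq-2$ we get $j=1$. So there are two factors. One has determinant $\det(v-e_1)$, and the other is $\OO(H)$ or $\OO(H+K)$. The line bundle is not a quotient of the $\mu$-stable bundle $E$, so it is a subobject. Therefore $\Hom(\OO(H),E)\neq0$ exactly when $L=\det(v-e_1)+H$. This proves the claim.

\medskip
The same argument applies at $\sigma_2$, where the line bundle is a quotient. It shows that $\Hom(E,\OO(2H+K))\neq0$ if and only if (O2) holds. By Proposition \ref{stable}(c), $E$ is Ulrich if and only if neither (O1) nor (O2) holds.

\medskip
\emph{Step 4: conclusion.}
Let $L$ be non-special. We show that a stable Ulrich bundle of class $v$ and determinant $L$ exists if and only if $L$ is not obstructed. For primitive isotropic $v$, this follows from Step 3 and Proposition \ref{isotropic} of the appendix. For other $v$, components $\Ss$ with determinant $L$ exist by (U1) and Theorem \ref{known}(a), and every stable Ulrich bundle lies on one of them for some generic $\sigma\in U^\circ$. Being a stable Ulrich bundle is an open condition, so Steps 2 and 3 give the assertion.

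\medskip
Finally, suppose that one of the two determinants is special. Then the other is not, and it is not obstructed because $v^2\in\{2,4\}$. The theorem follows.
\end{proof}

\begin{Rem}\label{rem:det}
The proof decides each of the two determinants separately, unless it is special. Special determinants occur only for $v=2v_0$ with $v_0^2=1$, and for $v^2=2$ on nodal surfaces. We do not determine when they are realized. This does not affect the numerical statement.
\end{Rem}

\begin{Rem}
Condition (U3) is automatic in even rank, and (U4) is automatic for $v^2\geq2$. If $Y$ is unnodal, the roots are the classes of square $-1$. In that case \eqref{det} shows that (U4) fails exactly when $v^2=1$, $c_1\in2\Num(Y)$ and $H\in2\Pic(Y)$.
\end{Rem}

For most classes the criterion can be stated in terms of a single cone. Put
$$\NN=\{y\in M_\R\mid y^2\geq0,\ \rk y\geq0,\text{ and }\pr yw\geq0\text{ for all critical roots }w\text{ with }\pr sw>0\}.$$
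By \eqref{proj}, a critical root has $w_M^2\geq-2$. So the hyperplanes $w_M^\perp$ with $w_M\neq0$ are locally finite in the positive cone of $M_\R$. None contains $s$, by Lemma \ref{sign}(c) applied to $\pm w$. Thus $\NN$ is the closure of the chamber of this arrangement which contains $s$. Let $\CC$ be the closed convex cone generated by the classes of Ulrich bundles, and let $\CC^\vee$ be its dual for the Mukai pairing.

\begin{Cor}\label{chamber}
Let $v\in M$ have $v^2>0$. Assume that $\rk v$ is even or that $v^2>\frac14H^2+1$. Then $v$ is the class of a stable Ulrich bundle if and only if $v\in\NN$. Moreover, $\NN=\CC\cap\CC^\vee$.
\end{Cor}

\begin{proof}
As in Step 1, the inequality given by a root $y+je_i$ with $j\neq0$ is also given by the admissible class $y\in M$. So each inequality defining $\NN$ is given by a class $x$ which is effective at a point with $|\lambda|<\lambda_0$. Lemma \ref{necessary}(a) now shows that $v\in\NN$ is necessary.

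\medskip
Conversely, let $v\in\NN$. Then (U1), (U2) and (U4) are clear, and (U3) is clear in even rank. For a critical point class $x$, the integers $a$ and $b$ are odd, so $x_M^2\geq2/(N+1)$ by \eqref{proj}. If $v^2>\frac14H^2+1=\frac12(N+1)$, this gives $\pr vx^2\geq v^2x_M^2>1$, and (U3) holds.

\medskip
It follows that every rational interior point of $\NN$ lies in $\CC$, so $\NN\subset\CC$. The class of a stable Ulrich bundle has non-negative square or is a critical root, so $\NN\subset\CC^\vee$. Now let $y\in\CC\cap\CC^\vee$. Then $y^2\geq0$ and $\rk y\geq0$. Let $x$ be as in the first paragraph, and let $A$ be a stable factor of a semistable object of class $x$. Either $v(A)$ is the class of a stable Ulrich bundle, or $v(A)$ pairs non-negatively with all such classes, by \eqref{serre} and Proposition \ref{stable}(a). In both cases $\pr y{v(A)}\geq0$. Hence $\pr yx\geq0$, and $y\in\NN$.
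\end{proof}

\begin{Cor}\label{ranks}
Every polarized Enriques surface carries stable Ulrich bundles of every even rank. If it carries an Ulrich line bundle, then it carries stable Ulrich bundles of every rank. In particular, this holds for every very ample polarization on an unnodal Enriques surface.
\end{Cor}

\begin{proof}
For $k\geq1$, the class $ks\in\NN$ has rank $2k$. If $l$ is the class of an Ulrich line bundle, then $v=ks+l\in\CC$ has rank $2k+1$. We have $\pr vl=k(N+1)-1>0$. By \eqref{serre}, $v$ also pairs non-negatively with the other classes of stable Ulrich bundles. So $v\in\NN$, and $v^2=2k(k+1)(N+1)-1>\frac12(N+1)$. Finally, Wang and Yi \cite{WY26} proved that unnodal Enriques surfaces carry Ulrich line bundles for every very ample polarization.
\end{proof}

\section{The Fano polarization}\label{sec:fano}

In this section $Y$ is unnodal and $H=\Delta=\frac13(E_1+\dots+E_{10})$ is a Fano polarization, where $E_i.E_j=1-\delta_{ij}$. This is the setting of \cite{BN18}. We have $d=10$ and $N=6$, and the expected dimension of the moduli space is $c_1^2-19r^2+1$. Its positivity does not suffice for existence.

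\begin{Prop}
Let $r\geq3$ and $c_1=r(E_6+\dots+E_{10})+E_{10}-E_1$. Then $c_1.\Delta=15r$ and the expected dimension is $r^2-2r-1>0$, but there is no Ulrich bundle of rank $r$ with first Chern class $c_1$.
\end{Prop}

\begin{proof}
We compute $c_1^2=20r^2-2r-2$. The divisor $A=E_6+\dots+E_{10}-\Delta$ has $A^2=0$ and $A.\Delta=5$. The root $w=v(\OO(\Delta+A))$ has $a=b=1$ and $\pr sw=5$, so it lies in $T(v')$ for every $v'\in M$ of positive rank. By (U2), it pairs non-negatively with the class of every Ulrich bundle. But its pairing with $(r,c_1,10r)$ is $A.(c_1-r\Delta)=-1$.
\end{proof}

In fact no finite list of linear inequalities describes $\NN$.

\begin{Thm}\label{notfg}
For the Fano polarization on an unnodal Enriques surface, the cone $\NN$ is preserved by an infinite group of isometries of $M$. The semigroup of classes of Ulrich bundles is not finitely generated.
\end{Thm}

\begin{proof}
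Write a vector of $M_\R$ of rank one as $[y]$, where its first Chern class is $\frac32\Delta+\eta$ and $y=(\eta.E_1,\dots,\eta.E_{10})$. Then $\sum y_i=0$ and $\eta=-\sum y_iE_i$. In terms of the Euclidean product,
$$\pr{[y]}{[z]}=\tfrac72-y\cdot z .$$
Let $\gamma=(1,1,0,\dots,0,-1,-1)$, $g=2[\gamma]$ and $y=\frac78\gamma$. Then $g\in M$, $g^2=-2$, $\pr g{[y]}=0$ and $|y|^2=\frac{49}{16}<\frac72$. We claim that $[y]$ is an interior point of $\NN$.

\medskip
If not, there is a critical root $w$ with $\pr sw>0$ and $\pr w{[y]}\leq0$. Write $w_M=n[z]$ with $n>0$ rational, and put $k=-w_M^2$. From $y\cdot z\geq\frac72$ we get $|z|^2\geq4$, that is, $n^2\leq2k$. By \eqref{proj},
$$k=1-\tfrac1{35}\big(a(6b-a)+b(6a-b)\big),\qquad n=\rk w-\tfrac17(a+b),$$
and $\rk w$ is odd. If $|a|,|b|\geq2$ then $k<0$, so two cases remain.

\medskip
In the first case $a=b=0$. Then $k=n=1$, so $z$ has entries in $\frac12+\Z$ and $|z|^2=\frac92$. One entry is $\pm\frac32$ and the others are $\pm\frac12$. Hence $y\cdot z\leq\frac{21}8<\frac72$, a contradiction.

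\medskip
In the second case $\{a,b\}=\pm\{1,6-j\}$ with $1\leq j\leq5$, and $k=j^2/35\leq\frac57$. Unless the sign is positive and $\rk w=1$, we have $n\geq\frac97$ and $n^2>2k$. So $w$ is the class of $\OO(\Delta+A)$ or of $\OO(2\Delta-A)$, where $A^2=0$ and $A.\Delta=j$. Then $\pr w{[y]}=\frac j2\pm\eta.A$. The integers $l_i=A.E_i$ satisfy $\sum l_i=3j$ and $\sum l_i^2=j^2$. Thus
$$\sum l_i(l_i-1)=j(j-3),\qquad\sum(l_i-1)(l_i-2)=(j-4)(j-5).$$
So either $j=3$ and all but one of the $l_i$ equal $1$, the last being $0$, or $j\geq4$ and all $l_i\in\{1,2\}$. Accordingly $|\eta.A|=|y\cdot l|$ is at most $\frac78$ or $\frac74$. This is less than $\frac j2$, a contradiction. The claim follows.

\medskip
Let $G$ be the group generated by the reflections in $g$ and in the classes $(0,E_i-E_j,0)$. These are isometries of $\Lambda$ fixing $e_1$ and $e_2$. Since all roots are exceptional, they permute the critical roots. Each fixes an interior point of the chamber $\NN$, namely $[y]$ or $s$, so $G$ preserves $\NN$. If $G$ were finite, it would fix a vector of positive square in $M_\R$. Only the multiples of $s$ are orthogonal to all $(0,E_i-E_j,0)$, and $\pr sg\neq0$. So $G$ is infinite.

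\medskip
If the semigroup were finitely generated, then $\CC$ would be rational polyhedral, and so would $\NN=\CC\cap\CC^\vee$. The group $G$ would permute the primitive generators of its finitely many extremal rays. These span $M_\R$, so $G$ would be finite.
\end{proof}

\section{Appendix: Primitive isotropic classes}\label{app}

In this section $v\in M$ is primitive isotropic of positive rank and satisfies (U2). The moduli spaces are now curves, which can be reducible on a nodal surface (compare \cite{Hau10}). Different walls can then remove different components. We keep the notation of Step 2 in the proof of Theorem \ref{main}.

\begin{Prop}\label{isotropic}
If $L$ is not obstructed, then for generic $\sigma\in U^\circ$ some component of $\MM^s_\sigma(v)$ with determinant $L$ has a good general member. If $L$ is obstructed, there is no stable Ulrich bundle of class $v$ and determinant $L$.
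\end{Prop}

\begin{proof}
The lattice $Q=v^\perp/\Z v$ is unimodular of signature $(1,9)$. It is odd because it contains $e_1$. Its characteristic vectors are those congruent to $p$ modulo $2$ and $v$. The set $\overline R_L$ is invariant under adding $v$. So (O3) says that two elements of its image in $Q/2Q$ differ by the characteristic element.

\medskip
\emph{The walls.} Consider a very general point of a wall in $U^\circ$, or of $\WW_1$ near $\sigma_1$. By $(*)$ and (U2), the stable factors of a strictly semistable object of class $v$ pair non-negatively with $v$, so they are orthogonal to $v$. As in the proof of Proposition \ref{wall}, their classes are two roots $w$ and $w'=v-w$, and $w^2=w'^2=-\pr w{w'}$. Label them so that $w$ has the smaller phase for $\sigma_+$. The objects which lose stability at the wall are the non-split extensions
\begin{equation}\label{extn}
0\to W\to F\to W'\to0
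\end{equation}
of stable objects of classes $w'$ and $w$. There are finitely many if $w$ is exceptional. If $w$ is spherical, they form a $\Pp^1$ with determinant $\det(w)+\det(w')$. We ignore the spherical walls for which this determinant is not $L$.

\medskip
The classes of the remaining spherical walls are exactly the elements of $R_L$. Indeed, they lie in $R_L$ by $(*)$. Conversely, if $w\in R_L$, then $w$ and $v-w$ are effective at a point of $\Gamma$, by Lemma \ref{sign}. The classes $v,w,e_i$ are linearly independent, so the hypersurface where $w$ is aligned enters $U^\circ$. At a very general point of it, the semistable objects of classes $w$ and $v-w$ are stable, and the extensions \eqref{extn} exist.

\medskip
Let $C_\sigma$ be the moduli space of $\sigma$-stable objects of class $v$ and determinant $L$. Let $R_W$ be the spherical twist by $W$, or its exceptional analogue formed with $W$ and $W(K)$ \cite[Section 1]{NY20}. This autoequivalence acts on $\Lambda$ as the reflection in $w$. It fixes the objects of class $v$ which are stable on the wall, because they are orthogonal to $W$ and $W(K)$. It sends $W$ to $W(K)[-1]$, and it sends $W'$ to the universal extension of $W\oplus W(K)$ by $W'$. Hence it takes the extensions \eqref{extn} to the non-split extensions of $W$ by $W'$. So it induces an isomorphism $C_{\sigma_+}\cong C_{\sigma_-}$.

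\medskip
One chamber of $U^\circ$ gives the Gieseker moduli space for a general polarization near $H$. To reach it, perturb $H$ and take $\beta$ just to the left of the vertical wall, hence outside the largest semicircular wall \cite[Section 6]{MS17}. This moduli space $C$ is a projective curve, and it is connected by \cite[Theorem 1.2]{Yos18}. Starting there, choose a path in $U^\circ$ which visits every chamber and crosses every wall. Use it to identify each $C_\sigma$ along the way with $C$. Call a component of $C$ \emph{lost} if it is the $\Pp^1$ of extensions \eqref{extn} at some crossing. A lost component contains no good object. All but finitely many points of any other component are good.

\medskip
\emph{The lost components.} Let $\FF$ be a universal family. For a lost component $B$, define $c_B\in\Lambda/\Z v$ by
$$\pr y{c_B}=-\deg\det\RHom(y,\FF|_B)\qquad(y\in v^\perp).$$
At each crossing this class changes by the corresponding reflection. To study $B$, we work in a chamber where it consists of the extensions \eqref{extn}. There $c_B=w$, so $c_B\in Q$ and $c_B^2=-2$.

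\medskip
The complex $\RHom(W,\FF)$ is locally a square matrix, whose determinant vanishes exactly on $B$. A tangent vector to its zero scheme is a first-order deformation of $F$ to which $W\to F$ extends. Since $W'$ is rigid, such a deformation comes from varying the extension class. So the zero scheme is $B$ with its reduced structure, and $B$ is smooth.

\medskip
The involution $\tau:F\mapsto F(K)$ preserves $B$. Away from its fixed points $\Ext^2(F,F)=0$, so $C$ is smooth. At a fixed point $F=\pi_*G$, where $G$ is simple and its class $h$ satisfies $h+\iota h=\pi^*v$ for the covering involution $\iota$. As $v$ is not a point class, $\pi^*v$ is primitive, so $h\neq\iota h$. Anti-invariant algebraic classes form a negative definite lattice, so $4h^2=(h-\iota h)^2<0$. Hence $\Ext^1(G,G)=0$. This is the invariant part of $\Ext^1(F,F)$, so an isomorphism $\varphi:F\to F(K)$ anticommutes with $\Ext^1(F,F)$. In particular the fixed point is isolated, and there are exactly two fixed points on $B$.

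\medskip
At a fixed point, $\ext^1(F,F)=2$ and $\ext^2(F,F)=1$. The Serre pairing $(\epsilon,\epsilon')\mapsto\operatorname{tr}(\varphi\epsilon\epsilon')$ on $\Ext^1(F,F)$ is perfect, and it is symmetric because $\varphi$ anticommutes with $\epsilon'$. Its quadratic form is the leading term of the obstruction map, so $C$ has a node there. Thus $B$ meets the rest of $C$ in exactly two points, both nodes fixed by $\tau$. Restricting the determinant above to another lost component $B'$ gives
$$\pr{c_B}{c_{B'}}=\#(B\cap B').$$
Since $C$ is connected, there are two possibilities. Either the lost components form disjoint chains and some component of $C$ is not lost, or $C$ is a cycle of lost components.

\medskip
\emph{Reduction modulo two.} The class of each spherical wall along the path is obtained from some $c_B$ by the reflections in the earlier walls, and every lost $B$ arises in this way. Exceptional reflections are trivial modulo $2$, and a spherical reflection is $x\mapsto x+\pr xw w$. By induction along the path, $R_L$ and the set of classes $c_B$ have the same closure in $Q/2Q$.

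\medskip
In the case of chains, the $c_B$ are the simple roots of a sum of root systems of type $A$, and the closure consists of reductions of its roots. Two such roots satisfy $-8\leq(c-c')^2\leq0$. A characteristic vector of $Q$ has square divisible by $8$. So if $c-c'$ were characteristic, then $c'=\pm c$ and $c-c'\in2Q$, which is impossible as $Q$ is odd. Hence $L$ is not obstructed.

\medskip
In the case of a cycle, put $f=\sum c_B$. Both $c_B$ and $f-c_B$ reduce to elements of the closure, because the other components form a chain. We show that $f$ is characteristic, so that $L$ is obstructed. This can be checked in a chamber adjacent to $\WW_1$. There the locus $\Hom(\OO(H),F)\neq0$ in $C$ consists of the unique extension \eqref{extn} with $W=\OO(H)$ and determinant $L$. It is reduced, by the rigidity argument above. Hence $\pr{e_1}f=1$.

\medskip
Next let $y\in v^\perp$ have even rank. Its lifts to $K_0(Y)\cong\Z\oplus\Pic(Y)\oplus\Z$ (see \cite{BKL76}) are invariant under $\otimes\,\OO(K)$. So the line bundle $\det\RHom(y,\FF)$ on $C$ is $\tau$-invariant, and we may linearize it. On each component, the signs by which $\tau$ acts at the two nodes agree exactly when the degree is even. Going around the cycle, we find that $\pr yf$ is even. Thus $\pr yf\equiv\rk y\equiv y^2 \pmod 2$ for all $y\in v^\perp$, as required.

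\medskip
We have shown, for every sufficiently small $U$, that $L$ is obstructed if and only if all components are lost. This proves the first assertion. Suppose that $L$ is obstructed and that $E$ is a stable Ulrich bundle of class $v$ and determinant $L$. Then $E\in C_\sigma$ for some generic $\sigma\in U^\circ$. Every component is $\tau$-invariant, so after deforming $E$ we may assume that $E(K)$ is Ulrich too. By Proposition \ref{stable}(b), $E$ is stable on all of $\Gamma$. After shrinking $U$ it is therefore good, a contradiction.
\end{proof}

\end{document}
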